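\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,lmodern,mathrsfs,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{situation}[equation]{Situation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
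\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\pD}{{}^{\mathrm{p}}D}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title[Point counts detect ramification]{Point counts detect ramification:
very affine families and graph motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the zeta functions of the fibres of a very affine family
decide whether its compactly supported $\ell$-adic cohomology
degenerates.  Over the integers of a local field, the specialization
map is bijective exactly when the special fibre has the point counts
predicted by the generic fibre.  As a consequence, if all minors of a
Feynman graph have polynomial point count, then the $\ell$-adic
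realization of its motive is mixed Tate and unramified outside $\ell$.
This covers every graph with at most $13$ edges.  Over a base of
characteristic $p$, we show that the direct images are lisse exactly
when the weight polynomial of the fibres is constant.  This is a
counterpart, in every relative dimension, of Deligne's criterion for
families of curves.  Both criteria fail for general affine families.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of a variety over a finite field determines its numbers
of points, and for smooth proper varieties Deligne's purity theorem
allows one to argue in the other direction.  In this paper we argue in
the other direction for a class of open and singular varieties.  We
show that their point counts decide whether their cohomology is
ramified in a family.

\subsection{Ramification and polynomial point counts}
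Our first results concern schemes over \(\Z\).  Fix a prime \(\ell\),
and write \(\Lambda=\Qbar_{\ell}\).

\begin{definition}
Let \(X\) be a separated scheme of finite type over \(\Z\).  We call
\(P\in\Q[x]\) the \emph{counting polynomial} of \(X\) if
\(|X(\F_p)|=P(p)\) for all but finitely many primes \(p\).  In that
case a prime \(p\) is \emph{exceptional} for \(X\) if
\(|X(\F_{p^m})|\neq P(p^m)\) for some \(m\geq1\).  A representation of
\(\Gal(\Qbar/\Q)\) is \emph{mixed Tate} if all its composition factors
have the form \(\Lambda(-j)\).
\end{definition}

A much studied example comes from quantum field theory.  For a finite
graph \(G\) with edge set \(E\), put
\[
  \Psi_G=\sum_{F}\prod_{e\notin F}x_e,\qquad
  U_G=\A^{E}_{\Z}\smallsetminus\{\Psi_G=0\},
\]
where \(F\) runs through the maximal forests of \(G\).  Many Feynman
integrals are multiple zeta values, hence periods of mixed Tate motives
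that are unramified over \(\Z\).  This led Kontsevich to suggest that
\(U_G\) always has a counting polynomial without exceptional primes.
Belkale and Brosnan~\cite{BB} showed that this is false in general.  It
is true for graphs with at most \(12\) edges, by
Stembridge~\cite{Stembridge}, and with at most \(13\) edges, by
Schnetz~\cite{Schnetz}.  Schnetz also found graphs with \(14\) edges
for which \(2\) is exceptional.

The Feynman integral is a period of a relative cohomology group, the
\emph{graph motive} of Bloch, Esnault and Kreimer~\cite{BEK}.  We
denote its \(\ell\)-adic realization by \(M_G\), and recall the
construction in Section~\ref{sec:graphs}.  It involves the
hypersurfaces of the minors of \(G\) as well as that of \(G\).  Point
counts are commonly used as a test of the nature of \(M_G\), and one
would like to know whether a positive outcome of the test is
conclusive.

\begin{questionA}
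Suppose that \(U_H\) has a counting polynomial for every minor \(H\) of
\(G\).  Is \(M_G\) mixed Tate?  Is it unramified at every prime
\(p\neq\ell\) that is exceptional for none of the \(U_H\)?
\end{questionA}

For special families of graphs one can study \(M_G\) by explicit
fibrations, as in \cite{BEK} and in the work of Brown~\cite{Brown}.
The general results on point counts do not reach Question~A.  Van den
Bogaart and Edixhoven~\cite{BE} recover the cohomology from a counting
polynomial in the smooth proper case.  In general, a theorem of
Katz~\cite[Appendix]{HRV} recovers only the \(E\)-polynomial, and Katz
and Rodriguez Villegas~\cite{KRV} have recently given smooth varieties
with polynomial count whose cohomology is not of Tate type.
Ramification is harder still to see, since inertia may act unipotently.
The next example shows that affineness is of no help by itself.

\begin{example}\label{ex:affine}
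For a monic polynomial \(g(x)\), let \(X_g\) be the disjoint union of
the affine surfaces \(\{g(x)\neq0\}\times\A^1\) and \(\{uv=g(x)\}\).
If \(g\) has \(c\) roots in \(\F_q\), then
\[
  |X_g(\F_q)|=q(q-c)+\bigl(q(q-1)+qc\bigr)=2q^2-q .
\]
On the other hand, \(\rH^3_c\) of the first surface is a Tate twist of
the permutation representation on the roots of \(g\).  For \(g=x^2+1\)
we obtain a scheme over \(\Z\) with no exceptional prime, whose
cohomology is not mixed Tate and is ramified at \(2\).
\end{example}

Our first theorem says that this cannot happen in the presence of
enough invertible functions.

\begin{definition}\label{def:very-affine}
A \emph{very affine family} of relative dimension \(d\) is a flat
morphism of finite type \(f\colon X\to S\) such that
\begin{itemize}
\item the nonempty fibres are local complete intersections of pure
dimension \(d\), and
\item there is an affine, quasi-finite \(S\)-morphism
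\(\phi\colon X\to (\Gm^n)_S\) for some \(n\).
\end{itemize}
\end{definition}

The complement in a torus of the zero set of any Laurent polynomial is
a very affine family.  So is a flat family of complete intersections in
a torus.  The definition asks for no smoothness, and for nothing at
infinity.

\begin{theorem}[Criterion for good reduction]\label{thm:local}
Let \(F\) be a non-archimedean local field with ring of integers
\(\mathcal{O}\) and residue field \(\F_q\), where \(\ell\nmid q\).  Let
\(\sigma\in\Gal(\overline{F}/F)\) lift the geometric Frobenius.  For a
very affine family \(X\) over \(\mathcal{O}\), the following conditions
are equivalent.
\begin{enumerate}
\item The specialization map
\(\rH^i_c(X_{\overline{\F}_q},\Lambda)\to\rH^i_c(X_{\overline{F}},\Lambda)\)
is bijective for every \(i\).
\item For every \(m\geq1\),
\[
  |X(\F_{q^m})|=\sum_i(-1)^i
  \Tr\bigl(\sigma^m\mid\rH^i_c(X_{\overline{F}},\Lambda)\bigr).
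\]
\end{enumerate}
These conditions do not depend on \(\ell\).  When they hold, inertia
acts trivially on every \(\rH^i_c(X_{\overline{F}},\Lambda)\).
\end{theorem}

\begin{corollary}\label{cor:polynomial}
Let \(X\) be a very affine family over \(\Z\) that has a counting
polynomial.  Then every \(\rH^i_c(X_{\Qbar},\Lambda)\) is mixed Tate.
The specialization maps at a prime \(p\neq\ell\) are all bijective if
and only if \(p\) is not exceptional for \(X\).
\end{corollary}

In particular, at a prime that is not exceptional, the \(\ell\)-adic
Betti numbers of the reduction are those of \(X(\mathbf{C})\).
Corollary~\ref{cor:equations} gives a version for arbitrary affine
schemes in terms of their equations.  For graphs, we can answer both
parts of Question~A.

\begin{theorem}[Graph motives]\label{thm:graphs}
Suppose that \(U_H\) has a counting polynomial for every minor \(H\) of
\(G\).  Then \(M_G\) is mixed Tate, and it is unramified at every prime
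\(p\neq\ell\) that is exceptional for none of the \(U_H\).

In particular, if \(G\) has at most \(13\) edges, then \(M_G\) is mixed
Tate and unramified outside \(\ell\).
\end{theorem}

\subsection{Lissity and the weight polynomial}
The second subject of this paper is the same problem over a base of
characteristic \(p\).  There the generic fibre can be replaced by
nearby closed fibres, and one can hope for a criterion that mentions
only \(L\)-functions.

Let \(S\) be of finite type over \(\F_q\), let \(f\colon X\to S\) be
separated of finite type, and let \(\cF\) be a mixed lisse sheaf on
\(X\).  The \emph{weight polynomial} of the fibre over a closed point
\(s\) is
\[
  W_s(t)=\sum_{i,w}(-1)^i\dim\rH^i_c(X_{\bar s},\cF)_w\;t^w ,
\]
where the subscript \(w\) denotes the part on which Frobenius has
weight \(w\).  The coefficient of \(t^w\) is the number of reciprocal
poles of weight \(w\) of the \(L\)-function of the fibre, minus the
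number of reciprocal zeros of that weight.

For a smooth proper family of curves with a finite flat divisor
removed, Deligne proved that the Euler characteristic \(W_s(1)\) is
semicontinuous, and that its constancy forces the sheaves
\(R^if_!\cF\) to be lisse~\cite{Laumon}.  The complex analogue, for
polynomials in two variables, is due to Suzuki~\cite{Suzuki} and to
H\`a and L\^e~\cite{HaLe}.  In higher dimension the Euler
characteristic is not enough, as one sees by multiplying any family by
\(\Gm\).

\begin{questionB}
In relative dimension greater than one, is there an invariant of the
\(L\)-functions of the fibres whose constancy is equivalent to the
lissity of all the \(R^if_!\cF\)?
\end{questionB}

The higher-dimensional theory of Saito~\cite{Saito} and of Hu and
Yang~\cite{HY} works with ramification data on a smooth model, rather
than with \(L\)-functions.  Over \(\mathbf{C}\), Esterov~\cite{Esterov}
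and Matsubara-Heo~\cite{MH} have studied the locus where the Euler
characteristic of a very affine variety drops.  The latter relates it
to the singularities of the cohomology with a \emph{generic} rank one
twist.

For general affine families the answer to Question~B is negative: take
\(g=x^2-s\) in Example~\ref{ex:affine}, with \(p\) odd.  For very affine
families it is positive, with arbitrary wild ramification allowed.

\begin{theorem}[Criterion for lissity]\label{thm:lisse}
Let \(S\) be a connected normal scheme of finite type over \(\F_q\),
where \(\ell\nmid q\).  Let \(f\colon X\to S\) be a very affine family
of relative dimension \(d\), and let \(\cF\) be a mixed lisse sheaf on
\(X\).
\begin{enumerate}
\item The sheaves \(R^if_!\cF\) are all lisse if and only if \(W_s\) is
independent of the closed point \(s\).
\item Suppose that \(S\) is a curve.  Let \(W_\eta\) be the common
value of \(W_s\) on a dense open subset, and let \(r\geq2\) be an
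integer not smaller than the generic rank of \(R^df_!\cF\).  For every
closed point \(s\) and every real \(t\) with \(r^{-1/(r-1)}<t<1\),
\[
  (-1)^dW_s(t)\leq(-1)^dW_\eta(t).
\]
Equality holds if and only if all the \(R^if_!\cF\) are lisse near
\(s\).
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to any family of toric exponential
sums, however degenerate.  It also shows that the lissity of
\(Rf_!\Lambda\) is independent of \(\ell\), although we do not know
that the Betti numbers of the fibres are.

\begin{remark}
(a) Questions A and B arise naturally from the papers cited, but we do
not know a printed source for them in exactly this form.

(b) We prove nothing at the prime \(p=\ell\), and nothing about
periods.  To conclude that a Feynman integral is a multiple zeta value,
one would need a motivic form of Theorem~\ref{thm:graphs}.

(c) The bound of \(13\) edges rests on the computer calculations in
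\cite{Stembridge,Schnetz}.  No other result of the paper depends on a
computation.
\end{remark}

The plan of the paper is as follows.  Section~\ref{sec:log} introduces
a tower of unipotent sheaves on the torus, along which cohomology is
concentrated in a single degree.  Section~\ref{sec:lemmas} contains two
lemmas, one on cancellation and one on specialization.  We combine them
in Section~\ref{sec:ramification} to prove Theorem~\ref{thm:local} and
Corollary~\ref{cor:polynomial}.  Theorem~\ref{thm:lisse} is proved in
Section~\ref{sec:lisse}, and Theorem~\ref{thm:graphs} in
Section~\ref{sec:graphs}.

\subsection*{Notation and conventions}
Sheaves are constructible \(\Lambda\)-sheaves on schemes where \(\ell\)
is invertible.  Frobenius always means geometric Frobenius, so it acts
on \(\Lambda(-1)\) by \(q\).  We write \(T=\Gm^n\), over whichever base
is in use.  Perverse sheaves are taken for the middle
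perversity~\cite{BBD}.

A \emph{trait} is the spectrum of an excellent henselian discrete
valuation ring.  Let \(C\) be a constructible complex on a trait or a
Dedekind scheme with generic point \(\eta\), and let \(s\) be a closed
point.  We say that \(C\) is \emph{lisse at \(s\)} if the
specialization maps \(\rH^i(C_{\bar s})\to\rH^i(C_{\bar\eta})\) are all
bijective.  Equivalently, the cohomology sheaves of \(C\) are lisse
near \(s\).  In that case the inertia group at \(s\) acts trivially on
\(\rH^i(C_{\bar\eta})\).

\section{Logarithm sheaves on a torus}
\label{sec:log}

A perverse sheaf on a torus can have cohomology in several degrees, and
this is what allows cancellation in its \(L\)-function.  In this
section we recall how to remove all degrees but one, at the cost of
passing to an infinite-dimensional space.  The sheaves we use for this
are familiar from Beilinson's construction of nearby
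cycles~\cite{Beilinson}.

\begin{construction}\label{con:log}
On \(\Gm\) over \(\Z[1/\ell]\), the Kummer class of the coordinate
defines an extension of lisse sheaves
\[
  0\to\Lambda\to\cK\to\Lambda(-1)\to0 .
\]
Put \(\cK_k=\operatorname{Sym}^k\cK\).  Multiplication by the section
\(1\in\Lambda\) is an injection \(\cK_k\to\cK_{k+1}\), with cokernel
\(\Lambda(-k-1)\).

Over an algebraically closed field, a generator \(\gamma\) of the tame
fundamental group acts on \(\cK_{k+1}\) by a single unipotent Jordan
block.  The image of \(\gamma-1\) is therefore \(\cK_k\).  Since
\(\rH^2_c\) is a twist of the space of coinvariants,
\begin{equation}\label{eq:zero-map}
  \rH^2_c(\Gm,\cK_k)\to\rH^2_c(\Gm,\cK_{k+1})\quad\text{is zero.}
\end{equation}

On \(T=\Gm^n\), put \(\cE_k=\cK_k\boxtimes\cdots\boxtimes\cK_k\).  We
obtain a tower
\[
  \Lambda=\cE_0\subset\cE_1\subset\cE_2\subset\cdots .
\]
The sheaf \(\cE_k\) is an iterated extension of the sheaves
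\(\Lambda(-u_1-\cdots-u_n)\), one for each \(u\in\{0,\ldots,k\}^n\).
The quotient \(\cE_{k+1}/\cE_k\) is an iterated extension of sheaves
\(\Lambda(-j)\) with \(j\geq k+1\).
\end{construction}

The next lemma is a dual form of the theorem of Gabber and Loeser on
the exactness of the Mellin transform~\cite[Th\'eor\`eme~3.4.1]{GL}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:vanishing}
Let \(P\) be a perverse sheaf on \(T\) over an algebraically closed
field.  Then
\[
  \varinjlim_k\rH^i_c(T,P\otimes\cE_k)=0\qquad\text{for }i\neq0 .
\]
\end{lemma}

\begin{proof}
We use induction on \(n\), the case \(n=0\) being trivial.  Write
\(T=T'\times\Gm\), with projection \(\pi\) to \(T'\), and let
\(\cE'_l\) be the tower on \(T'\).  The map \(\pi\) is affine of
relative dimension one.  So
\(C_k=R\pi_!(P\otimes\cK_k)\) lies in perverse degrees \(0\) and \(1\)
\cite[4.1.2, 4.2.4]{BBD}.  Put \(A_k=\pH^0C_k\) and
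\(Q_k=Q_k(P)=\pH^1C_k\).

\begin{claim}
For every \(k\), the map \(Q_k\to Q_{k'}\) is zero for \(k'\) large.
\end{claim}

The functor \(\pH^1R\pi_!\) is right exact on perverse sheaves.  Hence
the claim passes to extensions, and we may assume that \(P\) is simple.
If \(Q_0=0\), then every \(Q_k\) is zero, because \(P\otimes\cK_k\) is
an iterated extension of copies of \(P\).  Otherwise, choose a simple
quotient \(Q\) of \(Q_0\).  Ignoring Tate twists, adjunction gives
\[
  \Hom(P,\pi^*Q[1])=\Hom(R\pi_!P,Q[-1])=\Hom(Q_0,Q)\neq0 .
\]
The perverse sheaf \(\pi^*Q[1]\) is simple \cite[4.2.6]{BBD}, so it is
isomorphic to \(P\).  By the projection formula,
\(Q_k=Q\otimes\rH^2_c(\Gm,\cK_k)\).  The claim now follows from
\eqref{eq:zero-map}.

For all \(k\) and \(l\) we have an exact sequence
\[
  \rH^i_c(T',A_k\otimes\cE'_l)\to
  \rH^i_c\bigl(T,P\otimes(\cE'_l\boxtimes\cK_k)\bigr)\to
  \rH^{i-1}_c(T',Q_k\otimes\cE'_l).
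\]
Pass to the limit over the pairs \((k,l)\), among which the pairs with
\(k=l\) are cofinal.  For \(i\neq0\), the left term dies in the limit
over \(l\), by induction.  The right term dies in the limit over \(k\),
by the claim.
\end{proof}

Over a finite field, the one remaining group has a graded dimension
that is determined by the \(L\)-function.

\begin{lemma}\label{lem:series}
Let \(P\) be a mixed perverse sheaf on \(T\) over a finite field, and
let \(\overline{T}\) be the base change of \(T\) to an algebraic
closure.  Put
\[
  W_P(t)=\sum_{i,w}(-1)^i\dim\rH^i_c(\overline{T},P)_w\;t^w,\qquad
  M_k=\rH^0_c(\overline{T},P\otimes\cE_k).
\]
The maps \(M_k\to M_{k+1}\) are injective.  The weight spaces
\(M^{(w)}\) of \(M=\bigcup_kM_k\) are finite-dimensional and vanish for
\(w\ll0\), and
\begin{equation}\label{eq:series}
  \sum_w\dim M^{(w)}\,t^w=\frac{W_P(t)}{(1-t^2)^n}.
\end{equation}
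\end{lemma}

\begin{proof}
The sheaf \(P\otimes(\cE_{k+1}/\cE_k)\) is perverse, so its
\(\rH^{-1}_c\) is zero by Artin's vanishing theorem.  This gives the
injectivity.

Let \(w_0\) be a lower bound for the weights in
\(\rH^*_c(\overline{T},P)\).  The cohomology of
\(P\otimes(\cE_{k+1}/\cE_k)\) has weights at least \(w_0+2k+2\).  Fix
\(w\).  Once \(w_0+2k+2>w\), the transition maps are bijective on
\(\rH^i_c(\overline{T},P\otimes\cE_k)_w\) for every \(i\).  By
Lemma~\ref{lem:vanishing}, these spaces are then zero for \(i\neq0\).
Thus \(\dim M^{(w)}\) is the coefficient of \(t^w\) in
\[
  W_{P\otimes\cE_k}(t)=W_P(t)\left(\frac{1-t^{2k+2}}{1-t^2}\right)^{n}
\]
for all large \(k\).  This proves \eqref{eq:series}.
\end{proof}

\section{Two lemmas}
\label{sec:lemmas}

This section proves Lemma~\ref{lem:extremal}, which rules out
cancellation, and Lemma~\ref{lem:specialization}, which allows us to
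apply it to vanishing cycles.

\subsection*{A lemma on cancellation}
Wan and Zhang~\cite{WZ} proved that the Frobenius eigenvalues in the
rigid cohomology of an affine variety can be seen, up to powers of
\(q\), in the zeta functions of certain subvarieties of a torus.  Their
technique is to invert Dwork's trace formula, which yields a single
Fredholm determinant where nothing cancels.
Formula~\eqref{eq:series} is the counterpart of that inversion, and the
lemma below is a statement of the same kind as their theorem.  We need
it for vanishing cycles and for Galois representations, so we formulate
it abstractly.

\begin{situation}\label{sit:functor}
Let \(\mathscr{U}\) be the category of lisse sheaves on \(T\), over some
base, that are iterated extensions of sheaves \(\Lambda(-j)\).  Let
\(\Gamma\) be a group with a character of infinite order, also written
\(\Lambda(1)\).  Let \((h^i)_{i\in\Z}\) be functors from
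\(\mathscr{U}\) to finite-dimensional representations of \(\Gamma\).
We assume that
\begin{itemize}
\item short exact sequences in \(\mathscr{U}\) give long exact
sequences,
\item \(h^i(\Lambda(-j))\simeq h^i(\Lambda)(-j)\), and
\item \(h^i(\Lambda)=0\) for all but finitely many \(i\).
\end{itemize}

An irreducible representation \(\rho\) \emph{occurs} if it is a
composition factor of some \(h^i(\Lambda)\).  It is \emph{extremal} if
it occurs and no \(\rho(j)\) with \(j\geq1\) occurs.  The twists of
\(\rho\) have distinct determinants, and only finitely many
representations occur.  So every representation that occurs has an
extremal twist.
\end{situation}

\begin{lemma}\label{lem:extremal}
In Situation~\ref{sit:functor}, suppose that
\(\varinjlim_kh^i(\cE_k)=0\) for all \(i\neq0\).
\begin{enumerate}
\item Every extremal representation has positive multiplicity in the
virtual representation \(\sum_i(-1)^i[h^i(\Lambda)]\).
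\item If \(\varinjlim_kh^0(\cE_k)=0\) as well, then \(h^i(\Lambda)=0\)
for all \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\rho\) be extremal.  Each composition factor of
\(h^{i-1}(\cE_k/\cE_0)\) has the form \(\tau(-j)\), where \(\tau\)
occurs and \(j\geq1\).  None of these is isomorphic to \(\rho\).  By
the long exact sequence, \(\rho\) is not a composition factor of the
kernel of \(h^i(\Lambda)\to h^i(\cE_k)\).

If \(\varinjlim_kh^i(\cE_k)=0\), this kernel is all of \(h^i(\Lambda)\)
for large \(k\).  So in case (1), \(\rho\) is a composition factor of
\(h^0(\Lambda)\) only.  In case (2) there is no extremal
representation, and hence no representation occurs.
\end{proof}

\subsection*{A lemma on specialization}
Schemes of finite type over a strictly henselian trait carry a perverse
t-structure, for which \(\Lambda[N+1]\) is perverse on a smooth scheme
of relative dimension \(N\).  On the trait itself, \(C\) lies in
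\(\pD^{\geq0}\) if and only if \(C_{\bar\eta}\) lies in degrees
\(\geq-1\) and the cohomology of \(C\) with support in the closed point
lies in degrees \(\geq0\).  We use Gabber's extension of Artin's
theorem to this setting \cite[\S2]{Illusie}:
\begin{equation}\label{eq:gabber}
  \textit{if \(g\) is an affine morphism, then \(Rg_!\) preserves
  \(\pD^{\geq0}\).}
\end{equation}

\begin{situation}\label{sit:trait}
Let \(S\) be a trait with closed point \(s\) and generic point
\(\eta\).  Let \(f\colon X\to S\) be a very affine family of relative
dimension \(d\), with \(\phi\) as in Definition~\ref{def:very-affine},
and let \(\cF\) be a lisse sheaf on \(X\).  For \(\cG\in\mathscr{U}\),
put
\[
  C(\cG)=Rf_!(\cF\otimes\phi^*\cG)[d],\qquad
  h^i(\cG)=\rH^i\bigl(R\Phi\,C(\cG)\bigr).
\]
Here \(R\Phi\) is the vanishing cycle functor of the identity map of
\(S\).  Thus there is a Galois equivariant exact sequence
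\begin{equation}\label{eq:vanishing-cycles}
  \cdots\to\rH^i(C(\cG)_{\bar s})\to\rH^i(C(\cG)_{\bar\eta})\to
  h^i(\cG)\to\rH^{i+1}(C(\cG)_{\bar s})\to\cdots .
\end{equation}
\end{situation}

Over a field, part (2) of the following lemma is the basic property of
Katz's sheaves of perverse origin~\cite{Katz}.

\begin{lemma}\label{lem:specialization}
In Situation~\ref{sit:trait}, the following hold.
\begin{enumerate}
\item For \(x=\bar s\) or \(\bar\eta\), the complex
\(P_x=R\phi_{x!}\cF[d]\) is a perverse sheaf on \(T_x\), and
\(C(\cG)_x=R\Gamma_c(T_x,P_x\otimes\cG)\).
\item The map \(\rH^0(C(\cG)_{\bar s})\to\rH^0(C(\cG)_{\bar\eta})\) is
injective.
\item We have \(\varinjlim_kh^i(\cE_k)=0\) for \(i\neq0\), and
\(\varinjlim_kh^0(\cE_k)\) is the cokernel of
\[
  \varinjlim_k\rH^0(C(\cE_k)_{\bar s})\to
  \varinjlim_k\rH^0(C(\cE_k)_{\bar\eta}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that \(S\) is strictly henselian.  Let
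\(\iota\colon D\to Y\) be the zero scheme of one function, with
complement \(j\).  The triangle
\[
  \iota_*\iota^*K[-1]\to j_!j^*K\to K
\]
and \eqref{eq:gabber} show that \(\iota^*[-1]\) preserves
\(\pD^{\geq0}\).  Locally, \(X\) is cut out by \(N-d\) equations in a
smooth \(S\)-scheme of relative dimension \(N\).  Hence a lisse sheaf
on \(X\), shifted by \(d+1\), lies in \(\pD^{\geq0}\).

The same argument over a field shows that \(\cF[d]\) lies in
\(\pD^{\geq0}\) on \(X_x\).  It lies in \(\pD^{\leq0}\) because
\(\dim X_x\leq d\).  As \(\phi_x\) is affine and quasi-finite,
\(R\phi_{x!}\) is t-exact \cite[4.1.3]{BBD}.  Together with base change
and the projection formula, this proves (1).

Since \(f\) is affine, \eqref{eq:gabber} gives
\(C(\cG)[1]\in\pD^{\geq0}\).  So \(C(\cG)\) has no cohomology with
support in \(s\) in degree \(0\), and \(\rH^0(C(\cG)_{\bar s})\)
injects into \(\rH^0(\eta,C(\cG))\).  Moreover \(C(\cG)_{\bar\eta}\)
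lies in degrees \(\geq0\), so \(\rH^0(\eta,C(\cG))\) is the space of
inertia invariants in \(\rH^0(C(\cG)_{\bar\eta})\).  This proves (2).

For (3), pass to the limit in \eqref{eq:vanishing-cycles}.  By (1) and
Lemma~\ref{lem:vanishing}, the terms for the two fibres vanish outside
degree \(0\).  In degree \(0\) we apply (2).
\end{proof}

\section{Ramification}
\label{sec:ramification}

We can now prove the results over local fields and over \(\Z\).  The
point is that a virtual representation may vanish for trivial reasons,
but the virtual representation on the vanishing cycles of a very affine
family cannot.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We place ourselves in Situation~\ref{sit:trait}, with
\(S=\Spec\mathcal{O}\) and \(\cF=\Lambda\).  By
\eqref{eq:vanishing-cycles}, condition (1) says that
\(h^i(\Lambda)=0\) for all \(i\).  By \eqref{eq:vanishing-cycles} and
the trace formula, condition (2) says that
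\[
  \sum_i(-1)^i\Tr(\sigma^m\mid h^i(\Lambda))=0\qquad
  \text{for all }m\geq1 .
\]
So (1) implies (2).

Conversely, assume (2).  Let \(\Gamma=\Z\) act through \(\sigma\).  It
acts on \(\Lambda(1)\) by a character of infinite order, so we are in
Situation~\ref{sit:functor}.  The sequences \((\alpha^m)_{m\geq1}\), for
distinct \(\alpha\in\Lambda^\times\), are linearly independent.  Hence
\(\sum_i(-1)^i[h^i(\Lambda)]=0\) as a virtual representation of
\(\Gamma\).  Lemma~\ref{lem:specialization}(3) allows us to apply
Lemma~\ref{lem:extremal}(1), and we find that there is no extremal
representation.  Therefore every \(h^i(\Lambda)\) is zero, which is
(1).

For any separated scheme of finite type over \(F\), the alternating sum
of the traces of an element of the Weil group on compactly supported
cohomology is a rational number independent of \(\ell\nmid q\); see
\cite{Ochiai,Zheng}.  So condition (2) does not depend on \(\ell\).
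The last assertion is clear from (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polynomial}]
Let \(P=\sum_ja_jx^j\) be the counting polynomial, and let
\(\Gamma=\Gal(\Qbar/\Q)\).  The complex \(Rf_!\Lambda\) is lisse at all
but finitely many primes.  By the trace formula, Chebotarev's theorem
and the linear independence of irreducible characters,
\begin{equation}\label{eq:virtual-tate}
  \sum_i(-1)^i[\rH^i_c(X_{\Qbar},\Lambda)]=\sum_ja_j[\Lambda(-j)]
\end{equation}
as virtual representations of \(\Gamma\) with rational multiplicities.

Consider the functors \(h^i(\cG)=\rH^{d+i}_c(X_{\Qbar},\phi^*\cG)\).
They satisfy the hypothesis of Lemma~\ref{lem:extremal}, by
Lemmas~\ref{lem:specialization}(1) and~\ref{lem:vanishing}.  Thus every
composition factor of every \(\rH^i_c(X_{\Qbar},\Lambda)\) has a Tate
twist with nonzero multiplicity in \eqref{eq:virtual-tate}.  It is
therefore of the form \(\Lambda(-j)\).

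Now let \(p\neq\ell\) be any prime, and let \(\sigma\) lift the
Frobenius at \(p\).  By \eqref{eq:virtual-tate}, the alternating trace
of \(\sigma^m\) is \(P(p^m)\).  So condition (2) of
Theorem~\ref{thm:local} holds for \(X_{\Z_p}\) exactly when \(p\) is not
exceptional.
\end{proof}

An extension of unramified representations may be ramified.  To pass
from strata to their union, we must therefore keep track of the
specialization maps, and not only of the representations.

\begin{definition}\label{def:category}
Let \(\Sigma\) be a set of primes different from \(\ell\).  We denote
by \(\mathscr{T}_\Sigma\) the category of constructible complexes \(C\)
on \(\Spec\Z[1/\ell]\) that are lisse at every prime of \(\Sigma\), and
for which every \(\rH^i(C_{\Qbar})\) is mixed Tate.  A separated scheme
\(g\colon Y\to\Spec\Z\) of finite type is \emph{\(\Sigma\)-good} if
\(Rg_!\Lambda\) lies in \(\mathscr{T}_\Sigma\).
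\end{definition}

By the five lemma, \(\mathscr{T}_\Sigma\) is a triangulated subcategory.
It is stable under Tate twists.  In particular, a scheme with a finite
stratification by \(\Sigma\)-good schemes is \(\Sigma\)-good.

\begin{corollary}\label{cor:equations}
Let \(Z\subset\A^n_\Z\) be the zero scheme of polynomials
\(f_1,\ldots,f_r\).  For \(I\subset\{1,\ldots,r\}\) and
\(J\subset\{1,\ldots,n\}\), let \(U_{I,J}\) be the locus where
\(x_j=0\) for \(j\in J\), \(x_j\neq0\) for \(j\notin J\), and
\(f_i\neq0\) for \(i\in I\).  Suppose that every \(U_{I,J}\) has a
counting polynomial, with no exceptional prime in \(\Sigma\).  Then
\(Z\) is \(\Sigma\)-good.
\end{corollary}

\begin{proof}
Each \(U_{I,J}\) is the complement of the zero set of one function in a
torus.  It is \(\Sigma\)-good by Corollary~\ref{cor:polynomial}.  Hence
\(U_I=\bigcup_JU_{I,J}\) is \(\Sigma\)-good for every \(I\).  The open
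sets \(U_{\{i\}}\) cover \(\A^n\smallsetminus Z\), and their
intersections are the \(U_I\) with \(I\neq\varnothing\).  The \v{C}ech
resolution of the extension by zero shows that \(\A^n\smallsetminus Z\)
is \(\Sigma\)-good.  Since \(\A^n=U_\varnothing\) is \(\Sigma\)-good as
well, so is \(Z\).
\end{proof}

\section{Lissity}
\label{sec:lisse}

The aim of this section is to prove Theorem~\ref{thm:lisse}.  It does
not follow from Theorem~\ref{thm:local}, because the weights of a
Frobenius lift on the generic fibre differ from the weights at nearby
closed points when there is local monodromy.  We proceed as follows.
\begin{enumerate}
\item By Lemma~\ref{lem:series}, the series \((-1)^dW_s/(1-t^2)^n\) and
\((-1)^dW_\eta/(1-t^2)^n\) are the graded dimensions of two spaces
\(M\) and \(V\).  By Lemma~\ref{lem:specialization}, \(M\) embeds in
the inertia invariants of \(V\).
\item A Jordan block of size \(m+1\) and weight \(w\) contributes
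\((m+1)t^w\) to the series of \(V\), and at most \(t^{w-m}\) to that of
\(M\).  The blocks have bounded size, so the first contribution is the
larger one when \(t\) is near \(1\).
\item Equality of the two series then forces \(M=V\), and
Lemma~\ref{lem:extremal} carries this back to the cohomology of the
fibres.
\end{enumerate}

We use the following results of Deligne~\cite{Weil2}, for schemes of
finite type over \(\F_q\).
\begin{itemize}
\item The sheaves \(R^if_!\) of a mixed sheaf are mixed (3.3.1).
\item A mixed lisse sheaf has a functorial weight filtration by lisse
subsheaves, with pointwise pure graded pieces, and morphisms are strict
for it.  On a normal scheme, a pointwise pure lisse sheaf is
geometrically semisimple (3.4.1).
\item Let a lisse sheaf on a punctured smooth curve be pointwise pure
of weight \(w\).  Then the \(i\)th graded piece of its local monodromy
filtration is pure of weight \(w+i\) (1.8.4).  In particular, if the
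monodromy operator \(N\) has \(c_m\) Jordan blocks of size \(m+1\),
then a Frobenius lift has exactly \(c_m\) eigenvalues of weight \(w-m\)
on \(\ker N\), and these are all its eigenvalues there.
\end{itemize}
The first two facts show that \(W_s\) is constant on any connected open
set where all the \(R^if_!\cF\) are lisse.  This gives the easy
implications in both parts of the theorem.

\subsection*{Step 1: Reduction to curves}
We show that part (2) implies part (1).  Suppose that \(W_s\) is
constant and that \(\dim S\geq1\), and put \(\mathcal{H}=R^if_!\cF\).
Very affine families are stable under base change.  So by part (2), the
pullback of \(\mathcal{H}\) to any smooth curve is lisse.

Let \(j\colon U\to S\) be a dense open subset on which \(\mathcal{H}\)
is lisse, of rank \(e\).  Given a closed point \(s\), choose a
connected smooth curve mapping to \(S\) whose image contains \(s\) and
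meets \(U\).  Lissity along this curve shows that
\(\mathcal{H}_{\bar s}\) has dimension \(e\), and that it injects into
\((j_*j^*\mathcal{H})_{\bar s}\).

Since \(S\) is normal, the preimage of \(U\) in the strict localization
at \(\bar s\) is connected.  The space \((j_*j^*\mathcal{H})_{\bar s}\)
consists of the invariants of its fundamental group in a representation
of dimension \(e\).  So this group acts trivially, and
\(\mathcal{H}\to j_*j^*\mathcal{H}\) is bijective at \(\bar s\).  This
holds at every closed point, and hence \(\mathcal{H}\) is lisse.

\subsection*{Step 2: Two series}
From now on \(S\) is a smooth curve and \(s\) is a closed point.  Let
\(U\subset S\smallsetminus\{s\}\) be a dense open subset on which all
the \(R^if_!\cF\) are lisse.  By the long exact sequences, the mixed
sheaves
\[
  \mathcal{M}_k=R^df_!(\cF\otimes\phi^*\cE_k)
\]
are lisse on \(U\) too.  We use Situation~\ref{sit:trait} over the
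henselization of \(S\) at \(s\).  Let \(I\) be the inertia group and
\(\sigma\) a Frobenius lift.  Put
\[
  M=\varinjlim_k(\mathcal{M}_k)_{\bar s},\qquad
  V=\varinjlim_k(\mathcal{M}_k)_{\bar\eta}.
\]
By Lemma~\ref{lem:specialization}(2), \(M\) is a \(\sigma\)-stable
subspace of \(V^I\).

The weight filtrations of the \(\mathcal{M}_k|_U\) define an exhaustive
increasing filtration of \(V\), with graded pieces \(\Gr_wV\).  Apply
Lemma~\ref{lem:series} at a closed point of \(U\).  It shows that the
filtration is bounded below, that
\(\Gr_wV=\Gr_w(\mathcal{M}_k)_{\bar\eta}\) for large \(k\), and that
\begin{equation}\label{eq:generic-series}
  \sum_w\dim\Gr_wV\cdot t^w=\frac{(-1)^dW_\eta(t)}{(1-t^2)^n}.
\end{equation}

Give \(M\) the induced filtration, so that
\(\Gr_wM\subset(\Gr_wV)^I\).  Let \(a_w(t)\) be the sum of \(t^{v}\),
where \(v\) runs through the weights of the eigenvalues of \(\sigma\)
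on \(\Gr_wM\), counted with multiplicity.  Lemma~\ref{lem:series}
applied at \(s\) gives
\begin{equation}\label{eq:special-series}
  \sum_wa_w(t)=\frac{(-1)^dW_s(t)}{(1-t^2)^n}.
\end{equation}
Both series have non-negative coefficients, and both converge for
\(0<t<1\).

\subsection*{Step 3: Local monodromy}
Let \(c_{w,m}\) be the number of Jordan blocks of size \(m+1\) of the
monodromy operator \(N\) on \(\Gr_wV\).  We claim that \(c_{w,m}=0\)
for \(m\geq r\).

Indeed, \(\mathcal{M}_k|_U\) is an iterated extension of subquotients
of Tate twists of \(\mathcal{M}_0|_U\), and \(\mathcal{M}_0\) has
generic rank at most \(r\).  The pure sheaf \(\Gr_w\mathcal{M}_k|_U\) is
geometrically semisimple.  Geometrically, it is thus a direct sum of
sheaves of rank at most \(r\).  As \(I\) acts through the geometric
fundamental group, the claim follows.

The function \(m\mapsto(m+1)^{-1/m}\) is increasing.  So if
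\(r^{-1/(r-1)}<t<1\), then \(t^{-m}<m+1\) for \(1\leq m\leq r-1\).
Since \(\Gr_wM\subset\ker N\), Deligne's theorem on the monodromy
filtration gives
\begin{equation}\label{eq:blocks}
  a_w(t)\leq\sum_mc_{w,m}\,t^{w-m}
  \leq\sum_mc_{w,m}(m+1)\,t^w=\dim\Gr_wV\cdot t^w .
\end{equation}
Summing over \(w\), and using \eqref{eq:generic-series} and
\eqref{eq:special-series}, we obtain
\((-1)^dW_s(t)\leq(-1)^dW_\eta(t)\).

\subsection*{Step 4: The case of equality}
Suppose that \(W_s(t)=W_\eta(t)\) for one value of \(t\) in the above
range.  Then both inequalities in \eqref{eq:blocks} are equalities for
every \(w\).  The second one forces \(c_{w,m}=0\) for \(m\geq1\).  So
\(\sigma\) has weight \(w\) on \(\Gr_wV\), and the first one forces
\(\Gr_wM=\Gr_wV\).  The filtration is exhaustive and bounded below, and
therefore \(M=V\).

By Lemma~\ref{lem:specialization}(3), we now have
\(\varinjlim_kh^i(\cE_k)=0\) for every \(i\), including \(i=0\).
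Lemma~\ref{lem:extremal}(2), for the group \(\Z\) acting through
\(\sigma\), shows that every \(h^i(\Lambda)\) is zero.  In other words,
\(Rf_!\cF\) is lisse at \(s\).  This completes the proof of
Theorem~\ref{thm:lisse}.\qed

\begin{remark}
The inequality of Theorem~\ref{thm:lisse} does not hold coefficient by
coefficient.  For \(p>3\), consider the curves
\(x+y+(xy)^{-1}=\lambda\) in \(\Gm^2\), with constant coefficients.
The general one is a curve of genus one with three punctures, and at
\(\lambda=3\) it acquires a node.  We find
\[
  -W_\eta=2+2t-t^2,\qquad -W_3=3-t^2 .
\]
So the inequality fails for \(t<1/2\).
\end{remark}

\section{Graph motives}
\label{sec:graphs}

We first recall the definition of \(M_G\).

\begin{construction}
Let \(G\) be a graph with edge set \(E\neq\varnothing\), and put
\(N=|E|-1\).  Let \(\mathbf{P}\) be a smooth toric scheme over \(\Z\)
with dense torus \(T_G=\Gm^E/\Gm\), and let
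\(B=\mathbf{P}\smallsetminus T_G\).  Let \(Y\subset\mathbf{P}\) be the
closure of the hypersurface \(\{\Psi_G=0\}\) of \(T_G\).  Put
\[
  M_G=\rH^{N}\bigl((\mathbf{P}\smallsetminus Y)_{\Qbar},
  (B\smallsetminus Y)_{\Qbar};\Lambda\bigr).
\]
In \cite{BEK}, \(\mathbf{P}\) is a specific iterated blow-up of
projective space along coordinate subspaces.  Our argument applies to
every choice of \(\mathbf{P}\), and to every cohomological degree.
\end{construction}

Assume the hypothesis of Theorem~\ref{thm:graphs}.  Let \(\Sigma\) be
the set of primes different from \(\ell\) that are exceptional for none
of the \(U_H\).  We shall show that the dual of \(M_G\) is a cohomology
group of the generic stalk of an object of \(\mathscr{T}_\Sigma\).

\subsection*{Step 1: Toric point counts}
For a minor \(H\) of \(G\), let \(U_H^*\) be the intersection of
\(U_H\) with the torus.  Let \(A\) be a set of edges of \(H\).  Setting
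\(x_e=0\) for \(e\in A\) turns \(\Psi_H\) into \(\Psi_{H/A}\) if \(A\)
is a forest, and into \(0\) otherwise.  Hence, for every prime power
\(q\),
\[
  |U_H(\F_q)|=\sum_{A\text{ forest}}|U^*_{H/A}(\F_q)| .
\]
By induction on the number of edges, every \(U_H^*\) has a counting
polynomial with no exceptional prime in \(\Sigma\).  The same is true
of any product of these schemes.  Such a product is a very affine
family over \(\Z\), so it is \(\Sigma\)-good by
Corollary~\ref{cor:polynomial}.

\subsection*{Step 2: Torus orbits}
We next show that \(O\smallsetminus Y\) is \(\Sigma\)-good for every
torus orbit \(O\) of \(\mathbf{P}\).

Choose a toric chart
\(\Spec\Z[y_1,\ldots,y_c,y_{c+1}^{\pm1},\ldots,y_N^{\pm1}]\) in which
\(O\) is defined by \(y_1=\cdots=y_c=0\).  Up to a monomial factor,
\(\Psi_G\) is a function \(g\) on this chart that is divisible by none
of \(y_1,\ldots,y_c\), and \(g\) is an equation for \(Y\).  Let
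\(\omega_1,\ldots,\omega_c\in\Z^E\) represent the rays of the cone of
\(O\).  The terms of \(g\) that survive on \(O\) come from those
monomials of \(\Psi_G\) whose exponents minimize all the \(\omega_i\)
at once.

If there is no such monomial, then \(O\smallsetminus Y\) is empty.
Otherwise, they are exactly the monomials whose exponents minimize
\(\omega=\omega_1+\cdots+\omega_c\).  Write \(\Psi_G^{\omega}\) for
their sum.  Under the splitting \(\Gm^E\simeq O\times\Gm^{c+1}\) given
by the chart, \(\Psi_G^\omega\) is a monomial times \(g|_O\).  Thus
\begin{equation}\label{eq:orbit}
  (O\smallsetminus Y)\times\Gm^{c+1}\simeq
  \Gm^E\smallsetminus\{\Psi_G^{\omega}=0\}.
\end{equation}

The polynomial \(\Psi_G^\omega\) has a well-known factorization
(cf.~\cite[\S3]{BEK}).  Let \(E_1,\ldots,E_b\) be the level sets of
\(\omega\colon E\to\Z\), in decreasing order of the value.  Let \(G_a\)
be the minor obtained by contracting the \(E_i\) with \(i<a\) and
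deleting those with \(i>a\).  The monomials of \(\Psi_G^\omega\)
correspond to the maximal forests of largest \(\omega\)-weight.  By the
greedy algorithm, these are the sets \(F\) such that \(F\cap E_a\) is a
maximal forest of \(G_a\) for every \(a\).  Hence
\(\Psi_G^\omega=\prod_a\Psi_{G_a}\), and the factors involve disjoint
sets of variables.

The right side of \eqref{eq:orbit} is therefore \(\prod_aU^*_{G_a}\),
which is \(\Sigma\)-good by Step~1.  By the K\"unneth formula, the
compactly supported direct images of \(O\smallsetminus Y\) are direct
summands of those of the left side.  So \(O\smallsetminus Y\) is
\(\Sigma\)-good.

\subsection*{Step 3: Relative cohomology}
Work over \(\Z[1/\ell]\).  Let \(\pi\) be the structure morphism of
\(\mathbf{P}\smallsetminus Y\), and let
\(j\colon T_G\smallsetminus Y\to\mathbf{P}\smallsetminus Y\) be the
inclusion.  The divisor \(B\) has relative simple normal crossings.  By
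relative purity, \(Rj_*\Lambda\) commutes with base change, and
\[
  R^aj_*\Lambda\simeq\bigoplus_{B'}\Lambda_{B'\smallsetminus Y}(-a),
\]
where \(B'\) runs through the intersections of \(a\) distinct
components of \(B\).  Each \(B'\) is a finite union of torus orbits, so
\(B'\smallsetminus Y\) is \(\Sigma\)-good by Step~2.  As
\(\mathscr{T}_\Sigma\) is triangulated and stable under Tate twists, it
contains \(C=R\pi_!Rj_*\Lambda(N)\).

The group \(M_G\) is \(\rH^N\) of \(j_!\Lambda\) on
\((\mathbf{P}\smallsetminus Y)_{\Qbar}\).  By Verdier duality, it is
dual to \(\rH^N(C_{\Qbar})\).  It follows that \(M_G\) is mixed Tate and
unramified at every prime of \(\Sigma\).

\begin{proof}[End of the proof of Theorem~\ref{thm:graphs}]
It remains to treat graphs with at most \(13\) edges.  Their minors
also have at most \(13\) edges.  By \cite{Stembridge,Schnetz}, for each
such graph \(H\) there is one polynomial whose value at every prime
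power \(q\) is \(|U_H(\F_q)|\).  So the hypothesis holds, and \(\Sigma\)
contains every prime different from \(\ell\).
\end{proof}

\end{document}
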